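# A short proof of the Roldán-Pensado–Soberón extension of the Yao–Yao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roldán-Pensado and Soberón proved that a nice measure on $\mathbb R^d$ can be split into $3\cdot 2^{d-1}$ convex parts of equal measure so that every hyperplane avoids two of them. We give a short proof that does not assume the Yao–Yao theorem or any property of Yao–Yao partitions. It uses a dimension count and Brouwer's fixed point theorem, and the latter can be replaced by the intermediate value theorem. The same argument proves the Yao–Yao theorem itself and its generalization by Manta and Soberón.

## 1. Introduction

A *mass* is a finite Borel measure on $\mathbb R^d$ that vanishes on every hyperplane. A *partition* is a finite family of disjoint, nonempty, open convex sets, called *cells*, that cover $\mathbb R^d$ except for a subset of finitely many hyperplanes.

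**Theorem.** *Let $d,t\ge 1$, and let $\mu$ be a mass with $\mu(\mathbb R^d)=1$. There is a partition of $\mathbb R^d$ into $(t+1)2^{d-1}$ cells of equal measure such that every hyperplane is disjoint from at least $t$ cells.*

The closures of the cells are convex, cover $\mathbb R^d$, have the same measures as the cells, and have the cells as their interiors. So the case $t=2$ gives the main theorem of Roldán-Pensado and Soberón [RS, Theorem 1], namely $N_d(2)\le 3\cdot2^{d-1}$. Their nice measures have densities and are therefore masses.

### Previous proofs

The case $t=1$ is due to Yao and Yao [YY], for measures with a continuous positive density. They halve the measure by a hyperplane and look for a direction in which the two halves project to measures with the same recursively defined *centre*. This induction requires the centre to be unique and to vary continuously. Lehec [L] gave a detailed proof, valid for all masses, which replaces their use of the Borsuk–Ulam theorem by the intermediate value theorem. Much of his paper is devoted to uniqueness and continuity.

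For $t=2$, the proof in [RS] takes two Yao–Yao partitions and rotates the coordinate system until they fit together. In addition to the Yao–Yao construction, it needs a Borsuk–Ulam type theorem for an action of $\mathbb Z_2^{d-1}$ on $SO(d)$.

The simplest earlier proof that I know is that of Manta and Soberón [MS, Sections 2–3]. It covers all $t$, for absolutely continuous measures of full support, and has three parts:

1. Weighted Yao–Yao partitions exist and are unique. For this, the authors refer to the proof of the unweighted case.
2. The cells of such a partition pair up into a "frame" of $2^{d-1}$ cylinders. Two inductive lemmas and a corollary, relying on uniqueness, show that the frame is unchanged when the weights change or the measure is suitably restricted.
3. Layers are sliced off these cylinders one at a time.

### What is new

The contribution of this note is the proof. The bound is that of [RS] and [MS], although for $t\ge2$ our hypothesis on $\mu$ is weaker than theirs.

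We keep the slicing idea (3) of [MS]. We replace (1) and (2), including the whole underlying proof of the Yao–Yao theorem, by Lemmas 1 and 2 below. There are no centres, projections or group actions, and we never need a partition to be unique or to depend continuously on the measure.

The idea is to carry along with the partition a vector space of piecewise affine functions. Its dimension equals the number of cells, and each of its nonzero members has constant sign on some cell. This sign property both allows all cells to be cut simultaneously and forces hyperplanes to miss cells.

Cutting several measures with one member of a function space goes back to Stone and Tukey [ST], and iterating such cuts is familiar from polynomial partitioning [GK]. Lemma 1 is a relative of the uneven ham sandwich theorem of Bárány, Hubard and Jerónimo [BHJ], which was also proved with Brouwer's theorem. None of these results is used here.

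## 2. The proof

Let $0\le j\le d-1$. A *$j$-system* consists of a partition $\mathcal P$ of $\mathbb R^d$ into $2^j$ cells and a $2^j$-dimensional vector space $V$ of real functions on $\bigcup\mathcal P$, such that:

**(A)** $V$ contains all affine functions of $x_1,\dots,x_j$, and on each cell every $f\in V$ agrees with such a function.

**(S)** Every nonzero $f\in V$ is either positive throughout some cell or negative throughout some cell.

**Lemma 1 (cutting).** *Let $(\mathcal P,V)$ be a $j$-system and put $y=x_{j+1}$. Let $\nu$ be a mass, and let $0<a_C<\nu(C)$ for each $C\in\mathcal P$. Then some $f\in V$ satisfies*
$$\nu(C\cap\{y<f\})=a_C\qquad\text{for all }C\in\mathcal P .$$

*Proof.* Choose a point $p_C$ in each cell. By (S), the linear map $f\mapsto (f(p_C))_C$ is injective. The dimensions agree, so it identifies $V$ with $\mathbb R^{\mathcal P}$. Since $V$ is finite-dimensional, convergence in $V$ implies pointwise convergence.

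We seek a zero of the bounded map $e:\mathbb R^{\mathcal P}\to\mathbb R^{\mathcal P}$ given by
$$e_C(f)=a_C-\nu(C\cap\{y<f\}).$$
By (A), the set $C\cap\{y=f\}$ lies in a hyperplane, so $e$ is continuous by dominated convergence. For each integer $n\ge1$, the map $ne$ sends a large cube into itself. By Brouwer's theorem it has a fixed point $f_n$, that is,
$$f_n(p_C)=n\,e_C(f_n)\qquad\text{for all }C\in\mathcal P. \tag{1}$$

Suppose that $(f_n)$ is unbounded. Along a subsequence, $\|f_n\|\to\infty$ and $f_n/\|f_n\|\to g\ne0$. By (S), there is a cell $C$ on which $g>0$ or on which $g<0$.

- If $g>0$ on $C$, then $f_n\to+\infty$ pointwise on $C$, so $e_C(f_n)\to a_C-\nu(C)<0$.
- If $g<0$ on $C$, then $f_n\to-\infty$ pointwise on $C$, so $e_C(f_n)\to a_C>0$.

In either case the two sides of (1) eventually have opposite signs, a contradiction. Hence $(f_n)$ is bounded, and a subsequence converges to some $f$. Dividing (1) by $n$ and passing to the limit gives $e(f)=0$. ∎

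**Lemma 2 (doubling).** *For each $0\le j\le d-1$ there is a $j$-system whose cells all have $\mu$-measure $2^{-j}$.*

*Proof.* For $j=0$, take the single cell $\mathbb R^d$ and the constant functions.

Suppose that $(\mathcal P,V)$ is such a $j$-system, with $j<d-1$. Take $f$ from Lemma 1 with $\nu=\mu$ and $a_C=\mu(C)/2$, and put $h=x_{j+1}-f$. The halves $C\cap\{h>0\}$ and $C\cap\{h<0\}$, for $C\in\mathcal P$, form a partition $\mathcal P'$ into $2^{j+1}$ cells of equal measure. On $\bigcup\mathcal P'$ consider the space
$$V'=\{\,g+\lambda h:\ g\in V,\ \lambda\text{ has a constant value }\lambda_C\text{ on each }C\in\mathcal P\,\}.$$

On $C$, the coefficient of $x_{j+1}$ in $g+\lambda h$ is $\lambda_C$. Thus $g+\lambda h$ determines $\lambda$, and then $g$. It follows that $\dim V'=2^j+2^j=2^{j+1}$. Property (A) is inherited from $V$, since $x_{j+1}=f+h\in V'$.

To check (S), let $g+\lambda h\neq 0$. If $g=0$, then some $\lambda_C$ is nonzero, and $\lambda h$ is positive on one half of $C$. If $g\ne0$, then after an overall change of sign we may assume that $g>0$ on some $C\in\mathcal P$. On at least one half of $C$ we have $\lambda_Ch\ge0$, and on that half $g+\lambda h>0$. ∎

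**Proof of the Theorem.** Take the $(d-1)$-system $(\mathcal P,V)$ from Lemma 2. Put $y=x_d$ and $N=(t+1)2^{d-1}$, so that each $C\in\mathcal P$ has measure $(t+1)/N$.

*Construction.* Start with $R_0=\bigcup\mathcal P$. For $i=1,\dots,t$, apply Lemma 1 to the restriction of $\mu$ to $R_{i-1}$, with all $a_C=1/N$. Call the resulting function $f_i$, and set
$$L_i=R_{i-1}\cap\{y<f_i\},\qquad R_i=R_{i-1}\cap\{y>f_i\}.$$
The lemma applies at each step because $\mu(C\cap R_{i-1})=(t+2-i)/N>1/N$. Finally, put $L_{t+1}=R_t$.

Each of the $N$ sets $C\cap L_i$ has measure $1/N$ and is the intersection of $C$ with finitely many open half-spaces. These sets, which we call *pieces*, form our partition.

*Avoidance.* Let $H$ be a hyperplane. If its equation does not involve $y$, then by (A) it has the form $g=0$ with $0\neq g\in V$. By (S), $H$ misses some $C\in\mathcal P$, and hence all $t+1$ pieces of $C$.

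Otherwise $H$ has an equation $y=g$ with $g\in V$. Let $s$ be the least index such that $g\le f_s$ throughout some $C\in\mathcal P$. If there is no such index, let $s=t+1$.

- Let $i>s$. On the piece $C\cap L_i$ we have $y>f_s\ge g$, so $H$ misses it.
- Let $i<s$. By the minimality of $s$, the function $g-f_i\in V$ is nonzero and is not negative throughout any cell. By (S), it is positive on some $D\in\mathcal P$. On the piece $D\cap L_i$ we have $y<f_i<g$, so $H$ misses it.

Thus $H$ misses a piece in each of the $t$ layers $L_i$ with $i\ne s$. ∎

## 3. Two complements

The proof of the Theorem is complete, and does not depend on this section.

### Prescribed measures

It is remarked in [RS] that the measures of the parts can be prescribed arbitrarily. Our proof also gives this, for every $t$.

Given $N$ positive numbers with sum $1$, label them $w_{\sigma,i}$, where $\sigma\in\{0,1\}^{d-1}$ and $1\le i\le t+1$. In Lemma 2, label the cells by binary words, so that the cell $\tau$ splits into $\tau0$ and $\tau1$. Choose the numbers $a_C$ so that each cell $\tau$ receives the sum of all $w_{\sigma,i}$ for which $\sigma$ begins with $\tau$. When cutting the $i$-th layer, take $a_C=w_{\sigma,i}$ for the cell $C$ labelled $\sigma$. The verification of (A) and (S) and the avoidance argument do not involve the measures, so they are unchanged.

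### Removing Brouwer's theorem

The fixed points in (1) can be obtained from the intermediate value theorem alone. The sign hypothesis in the next lemma says that $-F$ is a $P_0$-function in the sense of Moré and Rheinboldt [MR]. Statements of this kind are standard in that theory, and we include a proof.

**Lemma 3.** *Let $F:\mathbb R^m\to\mathbb R^m$ be bounded and continuous. Suppose that for all $z\ne w$ there is an index $k$ with*
$$z_k\ne w_k\quad\text{and}\quad (z_k-w_k)\bigl(F_k(z)-F_k(w)\bigr)\le0 .$$
*Then $F$ has exactly one fixed point.*

*Proof.* Two distinct fixed points would give $0<(z_k-w_k)^2\le0$. For existence, use induction on $m$, the case $m=0$ being trivial.

For each $s\in\mathbb R$, the map $u\mapsto(F_1,\dots,F_{m-1})(u,s)$ satisfies the hypotheses on $\mathbb R^{m-1}$. It therefore has a unique fixed point $u(s)$. The function $s\mapsto u(s)$ is bounded and has a closed graph, so it is continuous. The continuous function $s-F_m(u(s),s)$ tends to $\pm\infty$ as $s\to\pm\infty$, so it vanishes at some $s$. Then $(u(s),s)$ is a fixed point of $F$. ∎

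The map $F=ne$ in Lemma 1 satisfies these hypotheses. Indeed, let $f\ne f'$ be in $V$. After possibly exchanging them, (S) gives a cell $C$ on which $f>f'$. Then $f(p_C)>f'(p_C)$ and $e_C(f)\le e_C(f')$.

## References

[BHJ] I. Bárány, A. Hubard and J. Jerónimo, *Slicing convex sets and measures by a hyperplane*, Discrete Comput. Geom. 39 (2008), 67–75. arXiv:1010.6279.

[GK] L. Guth and N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. 181 (2015), 155–190.

[L] J. Lehec, *On the Yao–Yao partition theorem*, Arch. Math. 92 (2009), 366–376. arXiv:1011.2123.

[MR] J. Moré and W. Rheinboldt, *On P- and S-functions and related classes of n-dimensional nonlinear mappings*, Linear Algebra Appl. 6 (1973), 45–68.

[MS] M. N. Manta and P. Soberón, *Generalizations of the Yao–Yao partition theorem and the central transversal theorem*, arXiv:2107.06233 (2021). A journal version appeared in Discrete Comput. Geom.; section numbers here refer to the arXiv version.

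[RS] E. Roldán-Pensado and P. Soberón, *An extension of a theorem of Yao and Yao*, Discrete Comput. Geom. 51 (2014), 285–299. arXiv:1112.5737.

[ST] A. H. Stone and J. W. Tukey, *Generalized "sandwich" theorems*, Duke Math. J. 9 (1942), 356–359.

[YY] A. C. Yao and F. F. Yao, *A general approach to d-dimensional geometric queries*, Proc. 17th ACM Symposium on Theory of Computing (1985), 163–168.
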